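\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools,fullpage,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Aff}{\mathbb A}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\OO}{\mathcal O}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\PP}{\mathcal P}
\newcommand{\CC}{\mathcal C}
\newcommand{\Sch}{\mathfrak S}
\newcommand{\hf}{\tfrac12}
\newcommand{\bs}{\mathbf s}
\newcommand{\br}{\mathbf r}
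\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Deg}{Deg}
\DeclareMathOperator{\Dim}{Dim}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}

\title{Counting the Bernstein degree \\ on the unitary dual of $\U(p,q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Erickson and Hunziker expressed the Bernstein degree of a unitary highest weight module of $\U(p,q)$ as the number of pairs consisting of a tableau and a plane partition.
We remove the highest weight hypothesis.
For every irreducible unitary representation $\pi$ of $\U(p,q)$, with arbitrary infinitesimal character, we prove that $\Deg \pi = \#(\QQ(\pi) \times \PP(\pi))$.
Here $\QQ(\pi)$ is a set of generalized Gelfand--Tsetlin patterns, generated by a local rule from the tableau of the annihilator of $\pi$, and $\PP(\pi)$ is a set of pairs of pipe dreams read off from the associated variety.
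Every multiplicity in the associated cycle of $\pi$ equals $\#\QQ(\pi)$.
The proof does not use a classification of the unitary dual.
\end{abstract}

\subjclass[2020]{Primary 22E46; Secondary 05E10, 17B35, 14M15}
\keywords{Bernstein degree, associated cycle, unitary representations, Gelfand--Tsetlin patterns, pipe dreams}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Bernstein degree of unitary representations}

Let $G_\R = \U(p,q)$ and $n=p+q$.
Put $\g = \gl_n$, $K = \GL_p \times \GL_q$, and $\p = \operatorname{Hom}(\C^p,\C^q) \oplus \operatorname{Hom}(\C^q,\C^p)$.
We identify an irreducible admissible representation $\pi$ of $G_\R$ with its $(\g,K)$-module.
If $\{\pi_N\}$ is a good filtration, then the Gelfand--Kirillov dimension $d = \Dim \pi$ and the \emph{Bernstein degree} $\Deg \pi$ are defined by
\[
\dim \pi_N \sim \Deg \pi \cdot N^d/d!.
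\]
The associated variety of $\pi$ is a union of nilpotent $K$-orbits in $\p$.
Let $\mathcal S(\pi)$ be the set of its orbits of dimension $d$, and let $m_\OO(\pi)$ be the multiplicity of $\OO\in\mathcal S(\pi)$ in the associated cycle~\cite{V91}.
Then (see~\cite[\S1]{NOT})
\begin{equation}\label{eq:deg}
\Deg \pi = \sum_{\OO \in \mathcal S(\pi)} m_\OO(\pi) \cdot \deg \overline\OO.
\end{equation}

\subsection{The Erickson--Hunziker result}

Howe duality attaches unitary highest weight modules $L_{\lambda(\sigma)}$ to irreducible representations $\sigma$ of $\U(k)$.
For $k \le \min\{p,q\}$, Nishiyama, Ochiai and Taniguchi~\cite{NOT} showed that the multiplicity in~\eqref{eq:deg} is $\dim\sigma$; see also Yamashita~\cite{Y}.
Erickson and Hunziker~\cite[Thm.~1.1]{EH} proved for all $k$ that
\begin{equation}\label{eq:EH}
\Deg L_{\lambda(\sigma)} = \#\big(\QQ_k(\sigma) \times \PP_k\big).
\end{equation}
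Here $\QQ_k(\sigma)$ consists of pairs of semistandard tableaux with restricted first columns, and $\PP_k$ consists of the plane partitions in a $(p-k) \times (q-k) \times k$ box.
They obtained the same formula for $\operatorname{O}^*(2n)$ and, in part, for $\operatorname{Mp}(2n,\R)$.

Highest weight modules are a small part of the unitary dual.
Outside this class, multiplicities of discrete series were computed by Chang~\cite{Ch} in real rank one and by Barchini and Zierau~\cite{BZ} for $\operatorname{SU}(p,q)$.
Trapa's appendix to~\cite{BZ} gives an algorithm for any irreducible module of $\operatorname{SU}(p,q)$ with regular integral infinitesimal character.
The closely related Goldie ranks are alternating sums of Kazhdan--Lusztig numbers~\cite{Br}.
We know of no earlier counting formula valid on the whole unitary dual.

\subsection{Main result of this paper}

We extend~\eqref{eq:EH} to all unitary representations of $\U(p,q)$.
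The annihilator of $\pi$ is labeled by a tableau, from which we generate a set $\QQ(\pi)$ of patterns (Definition~\ref{def:Q}).
From the orbits in $\mathcal S(\pi)$ we construct a set $\PP(\pi)$ of pairs of pipe dreams (Definition~\ref{def:P}).

\begin{theorem}\label{thm:intro}
For every irreducible unitary representation $\pi$ of $\U(p,q)$, we have
\[
\Deg \pi = \#\big(\QQ(\pi) \times \PP(\pi)\big).
\]
Moreover, $m_\OO(\pi) = \#\QQ(\pi)$ for every $\OO \in \mathcal S(\pi)$.
\end{theorem}

The infinitesimal character may be singular, nonintegral or nonreal, and the associated variety may be reducible.
For $\pi = L_{\lambda(\sigma)}$, the set $\PP(\pi)$ is in bijection with $\PP_k$ (Example~\ref{ex:P}), so the two factors in Theorem~\ref{thm:intro} have the same sizes as those in~\eqref{eq:EH}.
Unitarity cannot be dropped (Section~\ref{sec:open}).
We do not treat the other two families of groups in~\cite{EH}.

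\subsection{Method of proof}

We compare $\pi$ with a highest weight module $L(A)$ that has the same annihilator, and prove
\[
m_\OO(\pi) = \Deg L(A) = \#\QQ(\pi).
\]
The first equality holds without unitarity (Proposition~\ref{prop:mult}).
Translation functors reduce it to modules of multiplicity one, in the spirit of Trapa's algorithm.

The second equality is the main step (Proposition~\ref{prop:count}).
Unitarity enters once, to show that the image of the Gelfand--Tsetlin subalgebra in $U(\g)/\Ann\pi$ has no nilpotent elements.
The spectrum of this image is a union of affine spaces.
On each of them some Gelfand--Tsetlin coordinates are constant and the others are free, and we prove that the arrays of constants are exactly the elements of $\QQ(\pi)$.

This argument adapts several known ideas.
Semisimplicity forces a simple spectrum in the tame Yangian modules of Nazarov and Tarasov~\cite{NT}.
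Bases generated from the poles of a rational function appear in~\cite{MY,LY}.
Patterns with our row lengths occur for finite $W$-algebras in~\cite{BK,FMO}, and generic Gelfand--Tsetlin coordinates are separated from the others in~\cite{W}.
The set $\PP(\pi)$ is modeled on the component formula of Knutson, Miller and Shimozono~\cite{KMS} for quiver loci.

\section{Primitive ideals and the Gelfand--Tsetlin subalgebra}

\subsection{Tableaux}\label{sub:tableaux}

We write an infinitesimal character of $\gl_m$ as the multiset of coordinates of $\lambda+\rho$, where $\rho = (\frac{m-1}2, \ldots, -\frac{m-1}2)$.

A \emph{tableau} $A$ is a family of filled Young diagrams $A_\Lambda$, one for each coset $\Lambda \in \C/\Z$, with $n$ boxes in total.
The entries of $A_\Lambda$ lie in $\Lambda$, decrease weakly along rows, and decrease strictly down columns.
The \emph{word} of $A$ is obtained by taking the cosets in any fixed order and reading the columns of each $A_\Lambda$ from right to left, each from top to bottom.
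Let $L(A)$ be the simple highest weight module whose $\lambda + \rho$ is this word.

By Joseph's classification (see~\cite[\S1]{Br}), the primitive ideals of $U(\g)$ correspond to Knuth classes of words, taken coset by coset.
Each class contains the word of exactly one tableau.
Thus every simple module $\pi$ has a unique tableau $A$ with $\Ann \pi = \Ann L(A)$, which we call the \emph{tableau of $\pi$}.
For integral infinitesimal character, annihilators are computed from Langlands parameters in~\cite{Ga}; see also~\cite{T}.

Let $c_1, \ldots, c_l$ be the column lengths of $A$.
The columns cut its word into \emph{blocks}.
Let $\mathfrak u$ be the nilradical of the corresponding block upper triangular subalgebra, and put
\[
d = \dim \mathfrak u = \hf\Big(n^2 - \sum_j c_j^2\Big).
\]
Let $B$ be any filling of the same diagrams, with entries in the same cosets and strictly decreasing columns.
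Its word defines a parabolic Verma module $N(B)$.
In the Grothendieck group,
\begin{equation}\label{eq:char}
[L(A)] = \sum_B n_B [N(B)], \qquad n_A = 1.
\end{equation}
By strong linkage, if $n_B \neq 0$, then the word of $B$ is obtained from that of $A$ by transpositions, each moving a larger entry to a later position within its coset.

We write $\Deg_d$ for the additive function, on modules of Gelfand--Kirillov dimension at most $d$, that equals $\Deg$ in dimension $d$ and vanishes in lower dimension.
Then $\Deg_d N(B)$ is the dimension of the inducing representation.

\subsection{The Gelfand--Tsetlin subalgebra}

For $0 \le k \le n$, let $C_k(u)$ be the polynomial, with coefficients in the center of $U(\gl_{n-k})$, that acts by $\prod_i (u-x_i)$ at the infinitesimal character $\{x_i\}$.
The coefficients of the $C_k(u)$ generate the \emph{Gelfand--Tsetlin subalgebra} $\Gamma \subset U(\g)$, a polynomial ring.
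A character of $\Gamma$, or \emph{weight}, is a sequence of multisets of sizes $n, n-1, \ldots, 1$.
We number these \emph{levels} $0, 1, \ldots, n-1$.
Weight spaces are always generalized eigenspaces.

Let $\omega_k \in \Gamma$ be half the sum of the squares of the entries at level $k$.
For $1 \le k < n$, define linear maps $X_k^\pm : \C[y] \to U(\g)$ by
\[
X_k^+(1) = e_{n-k,n-k+1}, \qquad X_k^-(1) = e_{n-k+1,n-k}, \qquad X_k^\pm(yf) = \pm[\omega_k, X_k^\pm(f)].
\]
On the Gelfand--Tsetlin basis $\{\xi_x\}$ of a finite-dimensional module~\cite[\S5.4]{Mo}, they act by
\[
X_k^\pm(f)\, \xi_x = \mp \sum_i \frac{f(x_{k,i} \pm \hf) \prod_j (x_{k,i} \pm \hf - x_{k\mp1,j})}{\prod_{j \ne i} (x_{k,i} - x_{k,j})}\, \xi_{x \pm \delta_{k,i}}.
\]
They satisfy Drinfeld's Yangian relations~\cite[\S3.1]{Mo}, which we need in the following form.
The element $X_k^\pm(f)$ commutes with $C_l(u)$ if $l \ne k$, and with $X_l^\pm(g)$ if $|k-l|>1$.
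With $(a_{kl})$ the Cartan matrix,
\begin{gather}
C_k(u)\, X_k^\pm\big((u-y \pm \hf) f\big) = X_k^\pm\big((u-y \mp \hf) f\big)\, C_k(u), \label{eq:Y1}\\
[X_k^\pm(yf), X_l^\pm(g)] - [X_k^\pm(f), X_l^\pm(yg)] = \pm \tfrac{a_{kl}}2 \big(X_k^\pm(f) X_l^\pm(g) + X_l^\pm(g) X_k^\pm(f)\big), \label{eq:Y2}\\
[X_k^+(f), X_l^-(g)] = \delta_{kl}\, [u^{-1}]\, f(u) g(u) \psi_k(u), \qquad \psi_k(u) = \frac{C_{k-1}(u)\, C_{k+1}(u)}{C_k(u-\hf)\, C_k(u+\hf)}. \label{eq:Y3}
\end{gather}
Here $[u^{-1}]$ is the coefficient of $u^{-1}$ in the expansion at infinity.

For each $a \in U(\g)$, the bimodule $\Gamma a \Gamma$ is finitely generated on each side~\cite{DFO}.
The antiautomorphism $\tau : e_{ij} \mapsto e_{ji}$ fixes $\Gamma$ pointwise and exchanges $X_k^+(f)$ with $X_k^-(f)$.
It preserves $\Ann L(A)$, since $L(A)$ has a nondegenerate contravariant form.

\section{The set \texorpdfstring{$\QQ(\pi)$}{Q}}

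A \emph{pattern} is a sequence $T = (T_0, T_1, \ldots, T_n)$ of finite multisets of complex numbers, with $T_n = \varnothing$.
The \emph{initial pattern} $T^0$ of a tableau $A$ is given by
\[
T^0_k = \{\, a + \tfrac k2 : a \text{ is an entry of $A$ in a row of index greater than $k$} \,\}.
\]
A \emph{site} is a pair $s = (k,c)$ with $1 \le k < n$ and $c \in \C$.
Its \emph{successors} are the sites among $(k,c+1)$ and $(k \pm 1, c - \hf)$.
Two sites are \emph{neighbors} if one is a successor of the other.
Writing $[T_k : c]$ for the multiplicity of $c$ in $T_k$, we define the \emph{charge} of $s$ to be
\[
w_T(s) = [T_{k-1} : c] + [T_{k+1} : c] - [T_k : c - \hf] - [T_k : c + \hf].
\]
If $c - \hf \in T_k$, let $T+s$ be the pattern obtained by raising one such entry to $c + \hf$.

\begin{dfn}\label{def:Q}
Let $A$ be the tableau of $\pi$.
Start from $T^0$, with all sites unlocked.
When the current pattern is $T$, a site $s$ is \emph{playable} if it is unlocked, $w_T(s) < 0$, and $T+s$ is defined.
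Playing $s$ replaces $T$ by $T+s$, locks $s$, and unlocks its neighbors.
A sequence of sites that can be played in turn is \emph{legal}.
We define
\[
\QQ(\pi) \coloneqq \{\text{patterns reached from $T^0$ by a legal sequence, possibly empty}\}.
\]
\end{dfn}

Playing $s$ changes the charge only at the neighbors of $s$.
Hence two consecutive terms of a legal sequence that are not neighbors can be interchanged, and the result is again legal.
We write $\bs \sim \bs'$ for the equivalence generated by these interchanges.

For a column $x_1 > \cdots > x_c$, a \emph{Gelfand--Tsetlin pattern} is a triangular array with top row $x$, in which each other entry lies strictly between the two above it and differs from them by elements of $\hf + \Z$.
These arrays index a basis of the finite-dimensional simple $\gl_c$-module with infinitesimal character $x$.
The \emph{superposition} of several such arrays is the pattern formed by their multiset union, level by level.

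\begin{example}\label{ex:Q}\leavevmode
\begin{enumerate}
\item Let $(p,q) = (2,3)$, $k=3$ and $\sigma = (2,1,-1)$ in~\eqref{eq:EH}.
The tableau of $L_{\lambda(\sigma)}$ has columns $(2,0,-2)$ and $(-1,-3)$.
The patterns reached have $T_1 = \{x_1,x_2,x_3\}$ and $T_2 = \{y\}$, where
\[
x_1 \in \{\tfrac12, \tfrac32\}, \qquad (x_2,x_3) \in \{(-\tfrac32,-\tfrac52), (-\tfrac32,-\tfrac32), (-\tfrac12,-\tfrac32)\},
\]
and $y$ is an integer between $x_2$ and $x_1$.
There are $13$ of them, and $\#\QQ_3(\sigma) = 13$ as well.

\item Let $\pi$ be the discrete series of $\U(4,1)$ with Harish-Chandra parameter $(4,2,-2,-4 \mid 0)$.
It is not a highest weight module.
Its tableau has columns $(4,2,-4)$, $(0)$ and $(-2)$.
The patterns reached have $T_1 = \{x_1,x_2\}$ and $T_2 = \{y\}$, with $x_1 \in \{\frac52,\frac72\}$, $x_2 \in \{-\frac72,-\frac52\}$, and $y$ an integer between them.
Thus $\#\QQ(\pi) = 24$.
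The associated variety is a quadric cone in $\C^8$, and $\Deg \pi = 48$.
\end{enumerate}
\end{example}

\section{The set \texorpdfstring{$\PP(\pi)$}{P}}

A (reduced) \emph{pipe dream} for a permutation $w$ is a finite set of cells $(i,j)$, with $i,j \ge 1$, such that the transpositions $s_{i+j-1}$ form a reduced word for $w$ when the rows are read from top to bottom, each from right to left.
Their number is the value $\Sch_w(1,1,\ldots)$ of the Schubert polynomial~\cite{BB}.
For a partition $\alpha$, let $w_\alpha$ be the permutation with Lehmer code $\alpha$.

Let $\OO \subset \p$ be a nilpotent $K$-orbit and $\xi \in \OO$.
The orbit is determined by the numbers
\[
a_j = \dim(\C^p \cap \ker \xi^j), \qquad b_j = \dim(\C^q \cap \ker \xi^j) \qquad (j \ge 0),
\]
which encode its signed Young diagram.
Define partitions $\alpha$ and $\beta$ by
\[
\alpha_i = q - b_{j-1} \ \text{ for } a_{j-1} < i \le a_j, \qquad \beta_i = p - a_{j-1} \ \text{ for } b_{j-1} < i \le b_j.
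\]
Let $S^a \subset S_p$ consist of the permutations that increase on each interval $(a_{j-1},a_j]$, and define $S^b \subset S_q$ likewise.
For $u$ in $S^a$ or $S^b$, obtain $u^\vee$ by listing these increasing pieces of $u$ in the reverse order, each still increasing.

\begin{dfn}\label{def:P}
Let $\PP(\OO)$ be the set of quadruples $(u,v,P_1,P_2)$ such that
\begin{itemize}
\item $u \in S^a$ and $v \in S^b$;
\item $P_1$ is a pipe dream for $v^\vee w_\alpha u^{-1}$, and $P_2$ is a pipe dream for $u^\vee w_\beta v^{-1}$;
\item $\#P_1 + \#P_2$ is the codimension of $\OO$ in $\p$.
\end{itemize}
We define $\PP(\pi) \coloneqq \coprod_{\OO \in \mathcal S(\pi)} \PP(\OO)$.
\end{dfn}

\begin{prop}\label{prop:P}
For every nilpotent $K$-orbit $\OO \subset \p$, we have $\deg \overline\OO = \#\PP(\OO)$.
\end{prop}

\begin{proof}
Let $Y$ be the variety of pairs of flags $V_j \subset \C^p$ and $W_j \subset \C^q$ of dimensions $a_j$ and $b_j$.
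Let $\mathcal Z \subset Y \times \p$ be the subbundle defined by $\xi V_j \subset W_{j-1}$ and $\xi W_j \subset V_{j-1}$.
The locus where $\ker \xi^j = V_j \oplus W_j$ for all $j$ is open and maps bijectively onto $\OO$.
Hence
\begin{equation}\label{eq:res}
\mathcal Z \longrightarrow \overline\OO
\end{equation}
is a resolution of singularities, and $\deg \overline\OO = \int_Y c(\mathcal Z)^{-1} = \int_Y c(\p/\mathcal Z)$.

Choose Chern roots $x_1, \ldots, x_p$ so that the first $a_j$ belong to $V_j^*$, and choose $y_1, \ldots, y_q$ likewise.
Put $\bar x_i = -x_{p+1-i}$ and $\bar y_i = -y_{q+1-i}$.
Then
\begin{equation}\label{eq:chern}
c(\p/\mathcal Z) = \prod_{(i,j) \in \alpha} (1 + x_i + \bar y_j) \prod_{(i,j) \in \beta} (1 + y_i + \bar x_j).
\end{equation}
The first product is the double Schubert polynomial $\Sch_{w_\alpha}(x+1;-\bar y)$.
Two applications of the Cauchy formula~\cite[Ch.~VI]{Mac} expand it as
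\[
\sum \Sch_u(x)\, \Sch_m(1,1,\ldots)\, \Sch_{v'}(\bar y),
\]
summed over the factorizations $w_\alpha = v'^{-1} m u$ in which the lengths add.
The descents of $u$ are descents of $w_\alpha$, so they lie among the $a_j$.
Likewise those of $v'$ lie among the $q - b_j$.
The term vanishes in $H^*(Y)$ unless $u \in S_p$ and $v' \in S_q$.
Thus we may assume that $u \in S^a$ and $v' = v^\vee$ with $v \in S^b$.
The second product in~\eqref{eq:chern} has the symmetric expansion.

On the two factors of $Y$, the Schubert bases $\{\Sch_u(x)\}$ and $\{\Sch_v(y)\}$ are Poincar\'e dual to $\{\Sch_{u^\vee}(\bar x)\}$ and $\{\Sch_{v^\vee}(\bar y)\}$.
Therefore
\[
\deg \overline\OO = \sum_{u,v} \Sch_{m_1}(1,1,\ldots)\, \Sch_{m_2}(1,1,\ldots), \qquad m_1 = v^\vee w_\alpha u^{-1}, \quad m_2 = u^\vee w_\beta v^{-1},
\]
summed over the pairs for which the lengths add in both factorizations.
The lengths of $u,u^\vee,v,v^\vee$ sum to $\dim Y$.
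So we always have $\ell(m_1) + \ell(m_2) \ge |\alpha| + |\beta| - \dim Y = \operatorname{codim}\OO$, with equality exactly for those pairs.
\end{proof}

\begin{example}\label{ex:P}\leavevmode
\begin{enumerate}
\item Let $\OO$ consist of the maps of rank $k$ in $\operatorname{Hom}(\C^p,\C^q)$.
Then $\alpha = (q^{p-k})$ and $\beta = (p^q)$.
Only $u^\vee = v = 1$ contributes, and $P_2$ is forced.
The permutation $m_1$ is Grassmannian, with descent at $p$ and shape the $(p-k) \times (q-k)$ rectangle.
Its pipe dreams correspond to the semistandard tableaux of this shape with entries at most $p$.
Subtracting $i$ from row $i$ gives the plane partitions in $\PP_k$.

\item Let $p=q=2$, and let $\OO$ be the principal orbit with $a_1=1$.
Then $w_\alpha = 321$ and $w_\beta = 21$.
The pairs $(u,v) = (12,12)$, $(21,12)$, $(21,21)$ contribute $1$, $2$, $1$, so $\deg\overline\OO = 4$.
\end{enumerate}
\end{example}

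\section{The Gelfand--Tsetlin spectrum of a unitary representation}

In this section we prove that $\Deg L(A) = \#\QQ(\pi)$ when $A$ is the tableau of a unitary $\pi$.

\subsection{Weights of \texorpdfstring{$L(A)$}{L(A)}}

For now $A$ is any tableau.
Let $\operatorname{GT}(B)$ be the set of tuples of Gelfand--Tsetlin patterns whose top rows are the columns of $B$.
Let $\Omega$ be the finite set of superpositions of such tuples, over all $B$ with $n_B \ne 0$.
For $T \in \Omega$ put
\[
m_T = \sum_B n_B \cdot \#\{\text{elements of $\operatorname{GT}(B)$ with superposition $T$}\}.
\]
By~\eqref{eq:char},
\begin{equation}\label{eq:summ}
\Deg_d L(A) = \sum_{T \in \Omega} m_T.
\end{equation}
The \emph{height} of a pattern is the real part of the sum of its entries.

Each $T \in \Omega$ has $\#T_k = \#T_k^0$.
Let $\Aff$ be the space of sequences $z = (z_k)$ of multisets with $\#z_k = n-k-\#T_k^0$.
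It is an affine space of dimension $d$.
For $T \in \Omega$, the weights $T \cup z$ form an affine subspace $\Aff_T \cong \Aff$ of $\Spec\Gamma$, and these subspaces are distinct.

\begin{lemma}\label{lem:weights}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item The pattern $T^0$ is the unique element of least height in $\Omega$, and $m_{T^0} = 1$.
\item The weights of $L(A)$ lie in $\bigcup_{T\in\Omega} \Aff_T$, and their multiplicities are bounded.
\item For $z$ in a Zariski dense subset of $\Aff$, there is an integer $\nu(z) > 0$ such that $\dim L(A)_{T \cup z} = \nu(z)\, m_T$ for all $T \in \Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The unique lowest element of $\operatorname{GT}(B)$ has at level $k$ the entries $b + \frac k2$, for $b$ in the rows of $B$ of index greater than $k$.
Fix a coset $\Lambda$ and $t \in \Lambda$.
Let $f_j$ and $g_j$ count the entries $\ge t$ in column $j$ of $A_\Lambda$ and $B_\Lambda$, respectively.
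Then $f$ is a partition.
If $n_B \neq 0$, then $g_1 + \cdots + g_j \ge f_1 + \cdots + f_j$ for all $j$, and the total sums agree.
Hence
\[
\sum_j \max\{g_j - k, 0\} \ge \sum_j \max\{f_j - k, 0\} \qquad (k \ge 0).
\]
The two sides count the entries $\ge t$ in the rows of index greater than $k$.
If equality holds for all $k$, then $g$ is a rearrangement of $f$, and the partial sums force $g=f$.
Summing the differences over $\Lambda$, $t$ and $k$ shows that every element of $\operatorname{GT}(B)$ is strictly higher than $T^0$ when $B \neq A$.

(b), (c) As a $\gl_{n-1}$-module, $N(B)$ is filtered by parabolic Verma modules.
Their inducing representations are obtained by restricting the factor of the last block, and by tensoring each other factor with the symmetric algebra of its dual standard representation.
Apply the branching rule and the Pieri rule, and iterate.
The weights of $N(B)$, with multiplicity, are then given by the arrays $(x_{k,i})_{1 \le i \le n-k}$ whose top row is the word of $B$, and in which
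\begin{align*}
x_{k-1,i} - x_{k,i} &\in \hf + \Z_{\ge 0} && \text{always},\\
x_{k,i} - x_{k-1,i+1} &\in \hf + \Z_{\ge 0} && \text{if $i$ and $i+1$ lie in the same block}.
\end{align*}
Call the position $(k,i)$ \emph{bound} if $i, \ldots, i+k$ lie in one block, and \emph{free} otherwise.
The bound entries form an element of $\operatorname{GT}(B)$.
A weight determines its array up to the order of each row, so (b) holds for $N(A)$ and hence for $L(A)$.

Every inequality between a bound entry and a free entry is an upper bound for the free one.
Suppose that all entries of $z$ have sufficiently negative real part.
Then an array of weight $T \cup z$ amounts to two independent choices: an element of $\operatorname{GT}(B)$ with superposition $T$, and an arrangement of $z$ in the free positions that satisfies the congruences and the inequalities among them.
The number $\nu(z)$ of arrangements does not depend on $B$ or $T$.
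It is positive for the points of a translated lattice in a translated nonempty open cone, and these are Zariski dense.
Now (c) follows from~\eqref{eq:char}.
\end{proof}

In particular all $m_T \ge 0$, so $\Deg_d L(A) > 0$.
Thus $L(A)$ has Gelfand--Kirillov dimension $d$ and associated variety $\mathfrak u$.
The associated variety of its annihilator is the closure of the nilpotent orbit whose Young diagram has the columns $c_j$.
By~\cite[Thm.~8.4]{V91}, a simple $(\g,K)$-module $\pi$ with tableau $A$ has $\Dim\pi = d$, and the orbits in $\mathcal S(\pi)$ lie in that nilpotent orbit.

\subsection{Localization}

For the rest of this section, $A$ is the tableau of a unitary $\pi$.
Let $\overline U = U(\g)/\Ann\pi$, and let $\overline\Gamma$ be the image of $\Gamma$ in $\overline U$.

\begin{lemma}\label{lem:reduced}
The ring $\overline\Gamma$ is reduced.
\end{lemma}

\begin{proof}
The adjoint of $e_{ij}$ on $\pi$ is $\pm e_{ji}$.
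Taking adjoints therefore preserves each $U(\gl_m)$, hence its center, hence $\Gamma$.
If $\gamma \in \Gamma$ acts nilpotently, then so does the symmetric operator $\gamma^*\gamma$, since $\Gamma$ is commutative.
As the form is positive definite, $\gamma^*\gamma$ acts by zero, and so does $\gamma$.
\end{proof}

By Lemma~\ref{lem:weights}(b), an element of $\Gamma$ that vanishes on every $\Aff_T$ acts nilpotently on $L(A)$.
Hence $\Spec\overline\Gamma \subset \bigcup_T \Aff_T$.
Its components of dimension $d$ are indexed by
\[
\CC \coloneqq \{ T \in \Omega : \Aff_T \subset \Spec\overline\Gamma \}.
\]
By Lemma~\ref{lem:weights}(c), the set $\CC$ contains every $T$ with $m_T \ne 0$, and in particular $T^0$.
Let $\Sigma \subset \overline\Gamma$ consist of the elements whose restriction to $\Aff_T$ is nonzero for every $T \in \CC$.
Let $\Bbbk$ be the function field of $\Aff$.

\begin{lemma}\label{lem:ore}
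The set $\Sigma$ is an Ore set of regular elements of $\overline U$, and $\overline\Gamma$ embeds in $\prod_{T \in \CC} \C[\Aff_T]$.
\end{lemma}

\begin{proof}
For $a \in \overline U$, let $\delta(a)$ be the Krull dimension of the $(\Gamma \otimes \Gamma)$-module $\Gamma a \Gamma$.
Since this module is finite over each factor, $\delta(a)$ is the dimension of the left module $\Gamma a$ and also of the right module $a\Gamma$.
Thus $J = \{a : \delta(a) < d\}$ is a two-sided ideal.
It is finitely generated as a right ideal, so a nonzero element of $\overline\Gamma$ kills it on the left.
Since $\overline U$ is prime, $J = 0$.

An element killed on either side by an element of $\Sigma$ lies in $J$, so $\Sigma$ consists of regular elements.
By Lemma~\ref{lem:reduced}, an element of $\overline\Gamma$ that vanishes on all $\Aff_T$ with $T \in \CC$ is killed by an element of $\Sigma$, so it is zero.
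Finally, let $\gamma \in \Sigma$ and $a \in \overline U$.
As $\gamma$ is regular, $\Gamma a \Gamma / \gamma \Gamma a \Gamma$ has dimension less than $d$.
So some $\gamma' \in \Sigma$ kills this quotient on the right, and $a\gamma' \in \gamma\overline U$.
The other Ore condition is symmetric.
\end{proof}

The localization $R = \Sigma^{-1}\overline U$ is a prime ring, and $\tau$ extends to it.
It contains
\[
\Delta \coloneqq \Sigma^{-1}\overline\Gamma = \bigoplus_{T \in \CC} \Bbbk\, \eps_T,
\]
where the $\eps_T$ are orthogonal idempotents with sum $1$.
We embed $\Bbbk$ diagonally and write $\eps_0 = \eps_{T^0}$.
Let $T_k(u) \in \C[u]$ and $Z_k(u) \in \Bbbk[u]$ be the monic polynomials with roots $T_k$ and $z_k$.
Then
\begin{equation}\label{eq:factor}
C_k(u)\, \eps_T = T_k(u)\, Z_k(u)\, \eps_T, \qquad\text{and}\qquad Z_k(c) \in \Bbbk^\times \ \text{ for all } c \in \C.
\end{equation}

\subsection{Operators attached to sites}

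For a site $s = (k,c)$, put
\[
X_s^+ = \sum_{T :\ T,\, T+s \in \CC} \eps_{T+s}\, X_k^+(1)\, \eps_T, \qquad X_s^- = \tau(X_s^+).
\]

\begin{lemma}\label{lem:ops}
The elements $X_s^\pm$ commute with $\Bbbk$ and have the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item We have $X_s^+ X_t^+ = 0$ if $t = s$ or $t$ is a successor of $s$. If $s$ and $t$ are not neighbors, then $X_s^+ X_t^+ \in \C^\times X_t^+ X_s^+$.
\item We have $[X_s^+, X_t^-] = \delta_{st} \sum_T h_{s,T}\, \eps_T$, where $h_{s,T} \in \Bbbk$ is nonzero if and only if $w_T(s) < 0$.
\item For every nonzero $v \in R$, there are sites $s_1, \ldots, s_r$, with $r \geq 0$, such that $\eps_0 X_{s_1}^- \cdots X_{s_r}^- v \ne 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\F$ be an algebraic closure of $\Bbbk$, and let $M = R \otimes_\Bbbk \F$.
As a left $R$-module, $M$ is a direct sum of copies of $R$.
It is a union of finite-dimensional $\Delta$-stable $\F$-subspaces, by the finiteness of the bimodules $\Gamma a\Gamma$.
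By~\eqref{eq:factor}, the entries of a weight of $\eps_T M$ that lie in $\C$ are exactly the entries of $T$.

\emph{Step 1: decomposition by weights.}
Consider a nonzero component $x$ of $X_k^+(1)$ between two such subspaces, each with a single weight, lying in $\eps_T M$ and $\eps_{T'} M$.
On the bimodule generated by $x$, the left and right multiplications by $\Delta$ generate a commutative local Artinian $\F$-algebra.
This algebra contains $y = \operatorname{ad}\omega_k$, and the corresponding component of $X_k^+(f)$ is $f(y)x$.
Mark left multiplications by a prime.
Then~\eqref{eq:Y1} reads
\begin{equation}\label{eq:hensel}
T'_k(u)(u - y + \hf) \cdot Z'_k(u) = T_k(u)(u - y - \hf) \cdot Z_k(u),
\end{equation}
and $C'_l = C_l$ for $l \ne k$.
Let $c \in \F$ be the residue of $y$.
Reducing modulo the maximal ideal, we see that $x$ raises one entry at level $k$ from $c - \hf$ to $c + \hf$.

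If $c \notin \C$, then $T' = T$.
If $c \in \C$, then $T' = T + (k,c)$.
In the latter case the reduction of the first factor on each side of~\eqref{eq:hensel} has only complex roots, and that of the second factor has none.
By the uniqueness in Hensel's lemma, $Z'_k = Z_k$ and $T'_k(u)(u-y+\hf) = T_k(u)(u-y-\hf)$.
The first equation, together with $Z'_l = Z_l$ for $l \neq k$, shows that $x$ commutes with $\Bbbk$.
The second shows that $y$ is the scalar $c$, since $T_k(u)$ and $T'_k(u)$ are distinct complex polynomials.

The same reasoning applies to $X_k^-$.
So for $f \in \F[y]$ we have a locally finite decomposition on $M$,
\[
X_k^\pm(f) = \sum_{c \in \C} f(c)\, X_{(k,c)}^\pm + \sum_{c \in \F \setminus \C} Y_{k,c}^\pm(f).
\]
Each $Y_{k,c}^\pm(f)$ commutes with the $\eps_T$, and on a given vector it depends only on $f$ modulo a power of $y-c$.
By the Chinese remainder theorem, we can choose $f$ and $g$ in~\eqref{eq:Y2} and~\eqref{eq:Y3} so as to isolate, on any given vector, one term of each of the two decompositions.

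\emph{Step 2: proof of \textup{(i)} and \textup{(ii)}.}
For $s = (k,c)$ and $t = (l,c')$ with $|k-l| \le 1$, relation~\eqref{eq:Y2} gives
\[
(c - c' - \tfrac{a_{kl}}2)\, X_s^+ X_t^+ = (c - c' + \tfrac{a_{kl}}2)\, X_t^+ X_s^+.
\]
For $|k-l|>1$ the two operators commute.
This proves (i).
In~\eqref{eq:Y3}, write the right side as a sum of residues.
We obtain $[X_s^+, X_t^-] = 0$ for $s \ne t$, and
\[
f(c)\, [X_s^+, X_s^-] = \operatorname{Res}_{u=c} f(u)\, \psi_k(u) \qquad \text{for all } f.
\]
Hence $\psi_k(u)\eps_T$ has at most a simple pole at $c$.
Its order at $c$ is $w_T(s)$ by~\eqref{eq:factor}, which proves (ii).

\emph{Step 3: proof of \textup{(iii)}.}
Let $M' \subset M$ be the common kernel of all products $\eps_0 X_{s_1}^- \cdots X_{s_r}^-$.
It is stable under $\Delta$ and the $X_s^-$.
It is stable under the $X_s^+$ by (ii), because $\eps_0 X_s^+ = 0$ by Lemma~\ref{lem:weights}(a).

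Let $s = (k,c)$ and $c' \notin \C$.
Relation~\eqref{eq:Y3} shows that $X_s^-$ commutes with $Y_{l,c'}^+(g)$.
It also commutes with $Y_{l,c'}^-(g)$ if $|k-l|>1$, and otherwise~\eqref{eq:Y2} gives
\[
X_s^-\, Y_{l,c'}^-\big((c - y + \tfrac{a_{kl}}2) g\big) = Y_{l,c'}^-\big((c - y - \tfrac{a_{kl}}2) g\big)\, X_s^-.
\]
The linear factors here are invertible modulo every power of $y - c'$.
Thus on any given vector we may move $Y_{l,c'}^\pm(g)$ to the left of $\eps_0 X_{s_1}^- \cdots X_{s_r}^-$, at the cost of changing $g$.
So $M'$ is stable under these operators as well.
It is therefore an $R$-submodule killed by $\eps_0$.
Since $R$ is prime and $M$ is free, $M' = 0$.
\end{proof}

\subsection{Legal sequences}

For a sequence of sites $\bs = (s_1, \ldots, s_r)$, put $v(\bs) = X_{s_r}^+ \cdots X_{s_1}^+ \eps_0$.

\begin{lemma}\label{lem:game}
After any legal sequence $\bs$, the following statements hold.
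\begin{enumerate}[label=\textup{(\alph*)}]
\item If $t$ is unlocked, then $X_t^- v(\bs) = 0$.
\item We have $\tau(v(\bs))\, v(\bs) \in \Bbbk^\times \eps_0$. In particular, the pattern reached by $\bs$ lies in $\CC$.
\item No two playable sites are neighbors.
\item If $t$ is not playable, then $X_t^+ v(\bs) = 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on the length of $\bs$, and begin with two observations.
First, by Lemma~\ref{lem:ops}(ii),
\begin{equation}\label{eq:back}
v \in \eps_T R \ \text{ and } \ X_t^- v = 0 \quad \Longrightarrow \quad X_t^- X_t^+ v = -h_{t,T}\, v.
\end{equation}
Second, if $t$ is locked after $\bs$, then its last occurrence can be moved to the end, so that $\bs \sim \bs' t$.
By Lemma~\ref{lem:ops}(i), by~\eqref{eq:back}, and by (a) for $\bs'$, we then have
\begin{equation}\label{eq:locked}
v(\bs) \in \C^\times X_t^+ v(\bs') \qquad \text{and} \qquad X_t^- v(\bs) \in \Bbbk\, v(\bs').
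\end{equation}

(a) For the empty sequence this holds because $T^0$ has least height.
Let $\bs = \br s$.
Then $t \ne s$, so $X_t^- v(\bs) = X_s^+ X_t^- v(\br)$.
This vanishes if $t$ is unlocked after $\br$.
Otherwise $t$ is a neighbor of $s$, and $\br \sim \br' t$.
By~\eqref{eq:locked}, the expression is a multiple of $X_s^+ v(\br')$.
Since $t$ is playable after $\br'$, the site $s$ is not, by (c) for $\br'$.
So $X_s^+ v(\br') = 0$ by (d) for $\br'$.

(b) For $\bs = \br s$, apply~\eqref{eq:back} to $v(\br)$ and the playable site $s$, and use (b) for $\br$.

(c) Suppose that $s$ and its successor $t$ are both playable.
By (a) and~\eqref{eq:back}, $X_s^- X_s^+ X_t^- X_t^+ v(\bs)$ is a nonzero multiple of $v(\bs) \neq 0$.
But it equals $X_s^- X_t^- X_s^+ X_t^+ v(\bs)$, which is zero by Lemma~\ref{lem:ops}(i).

(d) Let $T$ be the pattern reached.
The claim is clear if $T+t$ is undefined.
If $t$ is locked, it follows from~\eqref{eq:locked} and $(X_t^+)^2 = 0$.
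So assume that $t$ is unlocked and $w_T(t) \ge 0$, and put $v' = X_t^+ v(\bs)$.
Then $\eps_0 v' = 0$, and $X_t^- v' = 0$ by~\eqref{eq:back}.
For $s \ne t$ we have $X_s^- v' = X_t^+ X_s^- v(\bs)$, which vanishes if $s$ is unlocked.
If $s$ is locked, then $\bs \sim \bs' s$, and $X_s^- v'$ is a multiple of $X_t^+ v(\bs')$.
Now $t$ is not playable after $\bs'$: this follows from (c) if $s$ and $t$ are neighbors, and otherwise from the fact that playing $s$ does not change the charge of $t$.
So $X_t^+ v(\bs') = 0$ by induction.
Thus $\eps_0$ and all $X_s^-$ kill $v'$, and $v' = 0$ by Lemma~\ref{lem:ops}(iii).
\end{proof}

\begin{lemma}\label{lem:equiv}
Two legal sequences that reach the same pattern are equivalent.
Legal sequences have bounded length, and each of them extends to a sequence equivalent to any given maximal one.
\end{lemma}

\begin{proof}
Each move raises the height by $1$, and all patterns reached lie in the finite set $\CC$.
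This bounds the length.
Suppose that $\bs t$ and $\bs\br$ are legal.
By Lemma~\ref{lem:game}(c), as we play $\br$, the site $t$ stays playable and none of its neighbors is played until $t$ itself is played.
So if $t$ occurs in $\br$, it can be moved to the front of $\br$; and it must occur if $\bs\br$ is maximal.
The final pattern determines how often each site $(k,c)$ is played, namely by the increase in the number of entries of level $k$ that lie in $c + \hf + \Z_{\ge0}$.
The claims follow by induction, moving one site at a time into a common prefix.
\end{proof}

\begin{prop}\label{prop:count}
If $A$ is the tableau of a unitary $\pi$, then $\CC = \QQ(\pi)$ and $\Deg L(A) = \#\QQ(\pi)$.
\end{prop}

\begin{proof}
We have $\QQ(\pi) \subset \CC$ by Lemma~\ref{lem:game}(b).
Let $T \in \CC$ and $0 \ne x \in \eps_T R$.
By Lemma~\ref{lem:ops}(iii), there is a sequence $\bs$ with $\tau(v(\bs))\,x \ne 0$.
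Then $v(\bs) \ne 0$, so $\bs$ is legal by Lemma~\ref{lem:game}(d), and it reaches $T$.
Thus $\CC = \QQ(\pi)$.

By Lemmas~\ref{lem:equiv} and~\ref{lem:ops}(i), the element $v = v(\bs)$ depends only on $T$, up to a factor in $\C^\times$.
Hence left multiplication by $\tau(v)$ is injective on $\eps_T R$.
By Lemma~\ref{lem:game}(b), some $v' \in \Bbbk^\times \tau(v)$ satisfies $v'v = \eps_0$.
Then $v'(vv' - \eps_T) = 0$, so $vv' = \eps_T$.

We transfer these identities to $L(A)$.
The ring $\overline\Gamma$ surjects onto each $\C[\Aff_T]$ and contains a nonzero element supported on that component alone.
So we can choose a nonzero $h \in \C[\Aff]$ such that $hv$ and $hv'$ lie in $\overline U$, and $h\,\C[\Aff]\,\eps_{T'} \subset \overline\Gamma$ for all $T' \in \CC$.
Take $z$ as in Lemma~\ref{lem:weights}(c) with $h(z) \ne 0$.
Then $L(A)_{T' \cup z}$ is the joint generalized eigenspace of the elements $hg\,\eps_{T'}$, for $g \in \C[\Aff]$, with eigenvalues $h(z)g(z)$.
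Since $v$ and $v'$ commute with $\Bbbk$, the elements $hv$ and $hv'$ map $L(A)_{T^0 \cup z}$ and $L(A)_{T \cup z}$ into each other.
Their products $h^2\eps_0$ and $h^2\eps_T$ are invertible on these spaces.
Therefore $m_T = m_{T^0} = 1$.
As $m_T = 0$ for $T \notin \CC$, the result follows from~\eqref{eq:summ}.
\end{proof}

\section{Multiplicities in the associated cycle}

Unitarity is not assumed in this section.

\begin{prop}\label{prop:mult}
Let $\pi$ be a simple $(\g,K)$-module with tableau $A$.
Then $m_\OO(\pi) = \Deg L(A)$ for every $\OO \in \mathcal S(\pi)$.
\end{prop}

\subsection{Results from the literature}

For $a \in \C$, let $E_a$ be the summand of the functor $\C^n \otimes -$ that changes one entry $a$ of the infinitesimal character to $a+1$.
On a coherent family $\{X_\nu\}$ (see~\cite[Ch.~7]{V81}), it acts by
\begin{equation}\label{eq:coh}
E_a X_\nu = \sum_{i :\ \nu_i = a} X_{\nu + e_i}.
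\end{equation}
The annihilator of $E_a X$ depends only on that of $X$.
If $X$ is simple and $E_a X \ne 0$, then the two have the same associated variety.
Put $\Lambda_0 = \Z + \frac{n-1}2$.
We use four further facts.

\begin{enumerate}[label=(F\arabic*)]
\item If $X$ is simple and $E_a^r X \ne 0 = E_a^{r+1} X$, then $E_a^r X$ is a direct sum of $r!$ copies of one simple module.
The kernel of $E_a$ on the Grothendieck group is spanned by the simple modules that it kills.
These are consequences of~\cite[Prop.~5.20]{CR}.
The $\mathfrak{sl}_2$-categorification in~\cite[\S7.4]{CR} applies both to category $\mathcal O$ and, by~\eqref{eq:coh}, to $(\g,K)$-modules of finite length.

\item Let $\pi$ be a simple $(\g,K)$-module and $L$ a simple highest weight module with the same annihilator.
They are members, at the same parameter, of coherent families $\{\pi_\nu\}$ and $\{L_\nu\}$ such that $m_\OO(\pi_\nu)$ and $\Deg_d L_\nu$ are scalar multiples of one Goldie rank polynomial in $\nu$; see~\cite[\S5]{J} and~\cite[\S1]{MPV}.

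\item A simple $(\g,K)$-module whose infinitesimal character has all its entries in $\Lambda_0$ has an irreducible associated variety.
It is determined by this variety and its annihilator; see~\cite{BV} and~\cite[Thm.~6.1]{T}.

\item Under the Kostant--Sekiguchi correspondence, the associated cycle equals the wave front cycle~\cite{SV}.
Suppose that a representation of the Levi factor of a real parabolic $P_\R$ has wave front cycle $[\OO_\R]$.
Then the wave front cycle of the induced representation is supported on the real forms of the induced complex orbit.
The coefficient of a real form is the number of preimages of one of its points under the moment map $G_\R \times_{P_\R} (\OO_\R + \mathfrak n_\R) \to \g_\R$; see~\cite[\S5]{B}.
\end{enumerate}

\subsection{Extremal modules}

For each coset $\Lambda$ that occurs in $A$, choose a finite interval in $\Lambda$ containing the entries of $A_\Lambda$, and let $b_\Lambda$ be its largest element.
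We consider only infinitesimal characters with entries in these intervals.
Let $V_\Lambda$ have a basis $\{v_a\}$ indexed by the interval.
By~\eqref{eq:coh}, the complexified Grothendieck groups are finite-dimensional modules over $\mathfrak s = \bigoplus_\Lambda \gl(V_\Lambda)$, where $E_a$ acts as the raising operator $v_a \mapsto v_{a+1}$.
Call a simple module \emph{extremal} if it is killed by $E_a$ for all $a$ other than the $b_\Lambda$.
Let $A^\sharp$ be the tableau of the same shape as $A$ in which row $i$ of $A^\sharp_\Lambda$ is filled with $b_\Lambda - i + 1$.

\begin{lemma}\label{lem:extremal}
Let $L$ be an extremal simple module whose class lies in the span of the $[N(B)]$, with $\Deg_d L \ne 0$.
Then $L = N(A^\sharp)$ and $\Deg L = 1$.
In particular, the tableau $A$ of an extremal $(\g,K)$-module satisfies $A = A^\sharp$.
\end{lemma}

\begin{proof}
The span of the $[N(B)]$ is the $\mathfrak s$-module $\bigotimes_j \bigwedge^{c_j} V_{\Lambda_j}$, where $\Lambda_j$ is the coset of column $j$.
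Define $\eta_i \in V_\Lambda^*$ by $\eta_i(v_a) = a^i/i!$.
By Weyl's dimension formula, $\Deg_d$ is the linear form $\pm\bigotimes_j (\eta_0 \wedge \cdots \wedge \eta_{c_j-1})$.
For each coset these wedges come from a single flag.
So the form lies in the Cartan component of the dual module, and it vanishes on all other isotypic components.
Therefore the highest weight vector $[L]$ lies in the Cartan component, and it is a multiple of $[N(A^\sharp)]$.
Thus $L = N(A^\sharp)$, which is induced from a character.
For the last assertion, take $L = L(A)$.
\end{proof}

\begin{lemma}\label{lem:one}
If $\pi$ is an extremal $(\g,K)$-module, then $m_\OO(\pi) = 1$ for all $\OO \in \mathcal S(\pi)$.
\end{lemma}

\begin{proof}
First suppose that all entries lie in $\Lambda_0$.
Write $b = b_{\Lambda_0}$, and number the columns so that $c_1 \ge c_2 \ge \cdots$.
By (F3) we have $\mathcal S(\pi) = \{\OO\}$.
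For $\xi \in \OO$, the stabilizer of the flag $(\ker \xi^j)$ is a $\theta$-stable parabolic subalgebra with blocks of sizes $c_j$.
Induce cohomologically from the opposite parabolic, using the character that places the segment $b, b-1, \ldots, b-c_j+1$ of the infinitesimal character in block $j$.
This character exists because $b \in \Lambda_0$.
The midpoints of the segments increase weakly with $j$, so it is in the weakly fair range, and the induction is concentrated in one degree~\cite[\S3]{T}.

By Blattner's formula, the $K$-character of the resulting module is the Euler characteristic of a line bundle on the resolution~\eqref{eq:res}.
The $K$-character determines the associated cycle (see~\cite[\S\S1, 3]{MPVZ}), so this cycle is $[\overline\OO]$.
Some composition factor has the same cycle.
Its tableau has the shape and the entries of $A^\sharp$, and hence equals $A^\sharp$.
By (F3) and Lemma~\ref{lem:extremal}, this factor is $\pi$.

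Now let $\pi$ be arbitrary.
For $a + a' \in \Z$, let $x_{a,a'}$ be the character $z \mapsto z^a \bar z^{-a'}$ of $\C^\times$.
Under normalized induction from $(\C^\times)^r \times \U(p-r,q-r)$, it contributes the entries $a$ and $a'$ to the infinitesimal character.
Limits of discrete series of $\U(p-r,q-r)$ have all entries in $\Lambda_0$.
So by the Langlands classification, the Grothendieck group is spanned by the classes
\[
[\Ind (x_{a_1,a_1'} \otimes \cdots \otimes x_{a_r,a_r'} \otimes \pi_0)],
\]
where $a_i, a_i' \notin \Lambda_0$ and $\pi_0$ is simple with all entries in $\Lambda_0$.
These classes are unchanged when we permute the characters or exchange $a_i$ and $a'_i$.
The composition factors of $\C^n$ under the parabolic are the $z_i$, the $\bar z_i^{-1}$, and $\C^{n-2r}$, so $\mathfrak s$ acts by the Leibniz rule.
Hence the Grothendieck group is a quotient of the $\mathfrak s$-module $\bigoplus_r \C[x_{a,a'}]_r \otimes \mathcal K_r$.
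Here $\C[x_{a,a'}]_r$ consists of the polynomials of degree $r$ in the variables $x_{a,a'} = x_{a',a}$, and $\mathcal K_r$ is spanned by the $[\pi_0]$.

The highest weight vector $[\pi]$ lifts to a highest weight vector of this direct sum.
The variables form a generic matrix for each pair of cosets $\Lambda \ne -\Lambda$, and a generic symmetric matrix for $\Lambda = \Lambda_0 + \hf$.
The highest weight vectors of the polynomial ring are therefore spanned by products of the corner minors $\det(x_{b_\Lambda - i,\, b_{-\Lambda} - j})_{0 \le i,j < c}$; see~\cite[\S\S5.6--5.7]{GW}.
Up to sign, such a minor is the expansion in principal series of a one-dimensional representation of $\GL_c(\C)$.
By (F1), the highest weight vectors of $\mathcal K_r$ are spanned by extremal modules.
It follows that $\pi$ is a composition factor of some
\[
\Pi = \Ind(\chi_1 \otimes \cdots \otimes \chi_m \otimes \pi_0),
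\]
where the $\chi_i$ are characters of complex general linear groups and $\pi_0$ is extremal.

By the first case, the cycle of $\pi_0$ is a single orbit with multiplicity one.
The complexified moment map in (F4) is one-to-one over the induced orbit, because centralizers in $\GL_n(\C)$ are connected.
So every multiplicity of $\Pi$ equals $1$.
The columns of the induced orbit are those of the tableau of $\pi_0$, together with two columns of length $c$ for each factor $\GL_c(\C)$.
Each such column contributes to the infinitesimal character a segment of the same length, starting at some $b_\Lambda$.
A multiset has at most one decomposition into such segments, so these columns are the columns of $A^\sharp$.
Thus $\Dim\Pi = d = \Dim\pi$, and $m_\OO(\pi) \le m_\OO(\Pi) = 1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mult}]
Start with the pair $(\pi, L(A))$.
Whenever some $E_a$, with $a$ different from the $b_\Lambda$, does not kill the pair, apply its highest nonvanishing power and keep one simple summand of each module, as in (F1).
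The two modules continue to have equal annihilators, and their associated varieties do not change.
The process ends with a pair $(\pi', L')$ of extremal modules.
By~\eqref{eq:coh} and (F2), the ratio $m_\OO/\Deg_d$ is the same at every step.
Lemmas~\ref{lem:extremal} and~\ref{lem:one} now give
\[
\frac{m_\OO(\pi)}{\Deg L(A)} = \frac{m_\OO(\pi')}{\Deg L'} = 1. \qedhere
\]
\end{proof}

\section{Main result}

We now prove Theorem~\ref{thm:intro}, together with a description of $\QQ(\pi)$ that requires only one maximal legal sequence $(s_1, \ldots, s_N)$.
Let $H(\pi)$ be the partial order on $\{1, \ldots, N\}$ generated by the relations $i \prec j$, where $i < j$ and the sites $s_i, s_j$ are equal or neighbors.

\begin{theorem}\label{thm:main}
Let $\pi$ be an irreducible unitary representation of $\U(p,q)$.
Its associated cycle is $\#\QQ(\pi) \cdot \sum_{\OO \in \mathcal S(\pi)} [\overline\OO]$, and
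\[
\Deg\pi = \#\big(\QQ(\pi) \times \PP(\pi)\big).
\]
Up to isomorphism, $H(\pi)$ does not depend on the maximal sequence chosen, and $\QQ(\pi)$ is in bijection with its set of order ideals.
\end{theorem}

\begin{proof}
By Propositions~\ref{prop:mult} and~\ref{prop:count}, we have $m_\OO(\pi) = \Deg L(A) = \#\QQ(\pi)$ for every $\OO \in \mathcal S(\pi)$.
Substituting this and Proposition~\ref{prop:P} into~\eqref{eq:deg} gives the formula for $\Deg\pi$.

The poset $H(\pi)$ is the heap of the maximal sequence~\cite{Vi}.
Its order ideals correspond to the equivalence classes of prefixes of equivalent sequences.
The last assertions therefore follow from Lemma~\ref{lem:equiv}.
\end{proof}

\section{Open problems and observations}\label{sec:open}

The proof gives a necessary condition for unitarity that depends only on the annihilator.
After any legal sequence, all charges must be at least $-1$ (Step~2 of Lemma~\ref{lem:ops}), and no two playable sites may be neighbors.

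For example, let $A$ have two columns equal to $(\frac32,-\frac12)$.
Then $L(A) = N(A)$ is a $(\g,K)$-module for $\U(2,2)$, with multiplicity $4$.
The site $(1,\hf)$ has initial charge $-2$, so this module is not unitary.
Only two patterns are reached, so Theorem~\ref{thm:main} fails without unitarity.
Propositions~\ref{prop:P} and~\ref{prop:mult} still give
\[
\Deg\pi = \Deg L(A) \cdot \#\PP(\pi)
\]
for every irreducible admissible $\pi$.

\begin{problem}
Find a set of patterns counted by $\Deg L(A)$ for an arbitrary tableau $A$.
\end{problem}

\begin{problem}
Extend Theorem~\ref{thm:main} to the unitary duals of $\operatorname{Mp}(2n,\R)$ and $\operatorname{O}^*(2n)$.
\end{problem}

Two steps of our argument would need replacing for the second problem.
Lemma~\ref{lem:reduced} relies on a multiplicity-free chain of subalgebras compatible with the real form, and Lemma~\ref{lem:one} relies on the connectedness of centralizers in $\GL_n(\C)$.

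\end{document}
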